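# One photon exciting any number of atoms: coupling strength and quantum-jump statistics in ultrastrong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counter-rotating light–matter interactions allow one cavity photon to excite several atoms at once. Macrì *et al.* [Phys. Rev. A **105**, 023720 (2022)] showed that histograms of quantum jumps expose this process for two atoms. For three atoms the lowest-order amplitude is known to cancel, so their analysis does not carry over directly. Here we treat any number $N$ of atoms with arbitrary frequencies. We prove that the resonant coupling vanishes at every order below $g^{2N-1}$ in the light–matter coupling $g$. We give its leading coefficient by a recursion with nonnegative terms and show that it is nonzero unless parity forbids the process. For identical atoms, a closed formula gives this coefficient up to a factor bounded independently of $N$. We then prove that the entire click record of the full model, with dressed jump operators, is within $O(g)$ in total variation of that of an effective model, uniformly in time. As a result, bursts of $N$ atomic clicks keep a finite probability precisely when the loss rates are $O(g^{2N-1})$. We also obtain the oscillation that the first click sets off among the atoms.

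## I. Introduction

### A. Virtual processes involving several atoms

With ultrastrong coupling (USC), states of equal energy but different excitation number can be connected through virtual transitions [1]. Garziano *et al.* [2] predicted that one photon can excite two atoms in this way, with a coupling of order $g^3$. The corresponding avoided crossing has been observed in a superconducting circuit [3], and the two-atom theory continues to be refined [4].

Less is known about more atoms. A three-atom resonance was found numerically in Ref. [2], which also suggested that larger numbers are possible. Counting the shortest virtual paths would give a coupling of order $g^N$ for odd $N$ and $g^{N+1}$ for even $N$. However, Kockum *et al.* [5] found that the third-order paths for three atoms cancel on resonance. They attributed the remaining coupling to level shifts and higher orders. A related cancellation occurs in four-qubit mixing [6]. General methods produce effective Hamiltonians one order at a time [7,8], but to our knowledge neither the true order nor the size of the coupling has been determined for general $N$.

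### B. Quantum trajectories

A quantum trajectory gives the state of an open system conditioned on a sequence of detector clicks [9]. In USC, the jump operators must be built from the dressed eigenstates [10]. Macrì *et al.* [11] combined these ingredients for two atoms. They showed that the first click probes the photon–atom oscillation, while the second reveals an exchange between the atoms that is absent from the averaged populations.

Their formulas use a third-order Hamiltonian and are supported by simulations. For general $N$, the exchange takes a time of order $g^{-(2N-1)}$, so one needs an error estimate that does not grow with time. Error bounds exist for truncation and adiabatic elimination on finite time intervals [12,13], and for temporal coarse graining uniformly in time [14]. We need one for the joint distribution of all dressed jumps.

### C. Outline and new results

Section II defines the model. Section III determines the order and the leading coefficient of the coupling for every $N$ (Theorem 1), and its growth with $N$ (Theorem 2). Section IV bounds the error of the effective click record (Theorem 3) and derives the histograms. The proofs are in the appendices.

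We adapt several known ideas. The order counting is a linked-cluster argument for the Schrieffer–Wolff transformation, in the spirit of Ref. [15]. Extracting leading amplitudes from equations of motion comes from particle physics [16,17], and our comparison solution is of the type found by Brown [17]. The trajectory estimate uses Duhamel's formula and trace-norm contraction, as is done for master equations in Ref. [13].

## II. Model and mathematical tools

### A. System Hamiltonian

We consider $N\ge2$ qubits and one cavity mode, with $\hbar=1$ and no photon-number truncation:

$$
\hat H=\omega_c\hat a^\dagger\hat a+\frac12\sum_i\omega_i\hat\sigma_z^{(i)}+g\hat X\hat M,\qquad
\hat M=\sum_i\lambda_i\left(c_i\hat\sigma_x^{(i)}+s_i\hat\sigma_z^{(i)}\right). \tag{1}
$$

Here $\hat X=\hat a+\hat a^\dagger$, $c_i=\cos\theta_i$ and $s_i=\sin\theta_i$. We assume $\omega_i>0$, $\lambda_i>0$ and $0\le\theta_i<\pi/2$. *Identical qubits* have $\omega_i=\omega_0$, $\lambda_i=1$ and $\theta_i=\theta$.

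For $T\subseteq\mathcal N=\{1,\dots,N\}$, the bare state $|n,T\rangle$ has $n$ photons and the qubits in $T$ excited. We write $\omega_T=\sum_{i\in T}\omega_i$ and $\bar\omega=\omega_{\mathcal N}$. The cavity is tuned to

$$
\omega_c=\bar\omega+\xi g^2,
$$

where $\xi$ ranges over any fixed bounded interval centered on

$$
\xi_0=-\sum_i\frac{4\lambda_i^2c_i^2\omega_i}{\bar\omega^2-\omega_i^2}. \tag{2}
$$

All $O(\cdot)$ estimates refer to $g\to0^+$ at fixed $N,\omega_i,\lambda_i,\theta_i$, and are uniform in $\xi$.

Let $\hat H_0$ be the Hamiltonian at $g=0$. Its lowest $2^N+1$ states are $|1,\emptyset\rangle$ and all the $|0,T\rangle$. We call their span $\mathcal K$. The highest level in $\mathcal K$ is the doublet $\{|1,\emptyset\rangle,|0,\mathcal N\rangle\}$.

### B. Dressed jump operators and click records

We use the loss channels of Ref. [11], extended to $N$ qubits.

| Channel $m$ | Rate $\gamma_m$ | Coupling operator $\hat S_m$ | Bare lowering part $\hat l_m$ |
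|---|---|---|---|
| Cavity | $\kappa>0$ | $\hat X$ | $\hat a$ |
| Qubit $i$ | $\gamma_i>0$ | $\hat\sigma_x^{(i)}$ | $\hat\sigma_-^{(i)}$ |
| Collective | $\gamma_C\ge0$ | $N^{-1/2}\sum_i\hat\sigma_x^{(i)}$ | $N^{-1/2}\sum_i\hat\sigma_-^{(i)}$ |

We set $\Gamma=\sum_i\gamma_i+\gamma_C$ and $\gamma_{\min}=\min(\kappa,\gamma_1,\dots,\gamma_N)$. In terms of the exact eigenstates of $\hat H$, the jump operators are

$$
\hat S_m^+=\sum_{E_j<E_k\le\Lambda}|j\rangle\langle j|\hat S_m|k\rangle\langle k|,\qquad \hat S_m^-=(\hat S_m^+)^\dagger. \tag{3}
$$

The cutoff $\Lambda$ is any finite energy above the doublet. Our bounds do not depend on it.

Between clicks the state evolves with $\hat H-\frac i2\sum_m\gamma_m\hat S_m^-\hat S_m^+$. A click in channel $m$ applies $\sqrt{\gamma_m}\,\hat S_m^+$. A *record* is the list of all click times and channels. We call this the *full model*.

## III. Results I: The one-photon–$N$-atom coupling

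### A. Arbitrary qubits

For $i\in T$, define numbers $p_{i,T}$ and $\nu_{i,T}$ by induction on $|T|$. Start from $p_{i,\{i\}}=1$ and $\nu_{i,\{i\}}=s_i$. For $|T|\ge2$, set

$$
\begin{aligned}
(\omega_T^2-\omega_i^2)\,p_{i,T}&=\lambda_i\sum_R u_R\left(\omega_is_i\,p_{i,T\setminus R}+\omega_T\,\nu_{i,T\setminus R}\right),\\
\omega_T\,\nu_{i,T}&=\omega_is_i\,p_{i,T}+\lambda_i\sum_Ru_R\,p_{i,T\setminus R}.
\end{aligned} \tag{4}
$$

The sums run over nonempty $R\subseteq T\setminus\{i\}$, and

$$
M_T=\sum_{i\in T}\frac{\lambda_ic_i\omega_i}{\omega_T}\,p_{i,T},\qquad
u_R=\frac{4\bar\omega}{\bar\omega^2-\omega_R^2}\,M_R . \tag{5}
$$

Every denominator is positive, even when qubit frequencies coincide. Finally, put $A_N=M_{\mathcal N}$.

**Theorem 1.** *For small $g$ there is an isometry $\hat W=1+O(g)$ from $\mathcal K$ onto the span of the lowest $2^N+1$ eigenstates of $\hat H$, such that $\hat H_{\rm eff}=\hat W^\dagger\hat H\hat W$ commutes with $\hat H_0$. On the doublet, up to a constant,*

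$$
\hat H_{\rm eff}=d\,|1,\emptyset\rangle\langle1,\emptyset|+\Omega\left(|0,\mathcal N\rangle\langle1,\emptyset|+{\rm H.c.}\right),
$$

*where $d$ and $\Omega$ are real, continuous in $\xi$, and satisfy*

$$
d=(\xi-\xi_0)g^2+O(g^4),\qquad \Omega=(-1)^{N-1}A_N\,g^{2N-1}+O(g^{2N+1}). \tag{6}
$$

*If $N$ is even and all $\theta_i=0$, then $\Omega=0$ exactly. In every other case, $A_N>0$.*

The proof is in Appendix A. By continuity, $d$ vanishes at some $\xi=\xi_0+O(g^2)$, which we call *resonance*. The minimum of the level splitting $\sqrt{d^2+4\Omega^2}$ is therefore $2A_Ng^{2N-1}+O(g^{2N+1})$.

The cancellation found in Ref. [5] is thus the first of an infinite family, and it does not require identical qubits. For five qubits, for example, the fifth and seventh orders both cancel and the ninth survives.

For $N=2$, with $\omega_{1,2}=\omega_0\pm\Delta$, $\lambda_i=1$ and a common angle, the recursion gives

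$$
A_2=\frac{8\cos^2\theta\sin\theta\,(3\omega_0^2+\Delta^2)}{(\omega_0^2-\Delta^2)(9\omega_0^2-\Delta^2)},
$$

which reproduces the coupling of Ref. [11].

Theorem 1 also holds if a dipole self-energy $\zeta g^2\hat M^2/\bar\omega$, with $0\le\zeta\le1$, is added to Eq. (1). One only subtracts $4\zeta M_R/\bar\omega$ from $u_R$.

### B. Identical qubits

For three and four identical qubits we obtain

$$
A_3=\frac{27\cos^3\theta\,(5+19\sin^2\theta)}{160\,\omega_0^4},\qquad
A_4=\frac{1024\cos^4\theta\sin\theta\,(152+187\sin^2\theta)}{70875\,\omega_0^6}. \tag{7}
$$

In particular, the leading three-atom coupling in the ordinary Dicke model ($\theta=0$) is $27g^5/(32\omega_0^4)$. Appendix B checks this value by an independent sum over virtual paths. It also proves the following estimate.

**Theorem 2.** *For identical qubits, define*

$$
L_N=\frac{N!\,\cos^N\theta}{2N^{N-1}\omega_0^{2N-2}}\left[(\sin\theta+1)^N-(\sin\theta-1)^N\right]. \tag{8}
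$$

*Then $L_N\le A_N\le e^6L_N$ for all $N\ge2$ and all $0\le\theta<\pi/2$.*

The upper constant is not optimized. For $N\le4$, the exact expressions give $A_N\le1.7L_N$. Its independence of $N$ is enough to fix both the exponential rate and the power-law prefactor. For fixed $\theta>0$, Stirling's formula gives

$$
\omega_0^{2N-2}A_N=\Theta\!\left(N^{3/2}\left[\frac{\cos\theta\,(1+\sin\theta)}{e}\right]^N\right). \tag{9}
$$

The base of the exponential is largest at $\theta=\pi/6$, where it equals $3\sqrt3/(4e)$.

## IV. Results II: Single trajectories and click histograms

### A. Accuracy of the effective trajectories

In this section we assume that $\omega_T=\omega_{T'}$ implies $|T|=|T'|$. This holds for equal frequencies, for generic frequencies, and for any two qubits.

The *effective model* lives on $\mathcal K$. It has Hamiltonian $\hat H_{\rm eff}$, bare jump operators $\sqrt{\gamma_m}\,\hat l_m$, and initial state $|1,\emptyset\rangle$. Between jumps it conserves

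$$
\hat Q=N\hat a^\dagger\hat a+\sum_i\hat\sigma_+^{(i)}\hat\sigma_-^{(i)}.
$$

Each of its complete records therefore consists of either one cavity click or exactly $N$ qubit clicks. We call the second kind of record a *burst*.

**Theorem 3.** *Start the full model in the bare state $|1,\emptyset\rangle$ or the dressed state $\hat W|1,\emptyset\rangle$. For small $g$, every measurable set $\mathcal E$ of records, on a finite or infinite observation interval, satisfies*

$$
\left|\Pr\nolimits_{\rm full}(\mathcal E)-\Pr\nolimits_{\rm eff}(\mathcal E)\right|\le C\,g\,\frac{\kappa+\Gamma}{\gamma_{\min}}. \tag{10}
$$

*The constant $C$ is independent of the observation time, the loss rates, $\xi$ and $\Lambda$.*

The proof is in Appendix C. Only ratios of loss rates enter Eq. (10), so the bound remains useful when the rates are as small as $g^{2N-1}$. The distributions below are exact in the effective model, and Theorem 3 transfers them to the full one.

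### B. First quantum jump

Before any click, the unnormalized state is $\alpha|1,\emptyset\rangle+\beta|0,\mathcal N\rangle$, with

$$
\dot\alpha=-(\kappa/2+id)\alpha-i\Omega\beta,\qquad \dot\beta=-\Gamma\beta/2-i\Omega\alpha. \tag{11}
$$

The first click has density $\kappa|\alpha|^2$ in the cavity, $\gamma_i|\beta|^2$ at qubit $i$, and $\gamma_C|\beta|^2$ in the collective channel. On resonance, the solution has the same form as for two qubits [11]:

$$
|\beta(t)|^2=\frac{16\Omega^2}{\eta^2}\,e^{-(\kappa+\Gamma)t/2}\sin^2\frac{\eta t}4,\qquad \eta^2=16\Omega^2-(\kappa-\Gamma)^2. \tag{12}
$$

At any detuning, the probability of a burst is

$$
P_{\rm burst}=\frac{4\Omega^2\,\Gamma(\kappa+\Gamma)}{(\kappa+\Gamma)^2(4\Omega^2+\kappa\Gamma)+4\kappa\Gamma d^2}. \tag{13}
$$

**Corollary.** *Suppose $A_N>0$, and let the loss rates depend on $g$ with fixed ratios. If $\kappa/g^{2N-1}\to\infty$, the burst probability in the full model tends to zero, uniformly in $\xi$. If $\kappa=O(g^{2N-1})$, it stays bounded away from zero on resonance.*

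Indeed, Eq. (13) is at most $4\Omega^2/[\kappa(\kappa+\Gamma)]$, and at $d=0$ it equals $\frac{\Gamma}{\kappa+\Gamma}\left(1+\frac{\kappa\Gamma}{4\Omega^2}\right)^{-1}$. Both claims then follow from Eqs. (6) and (10).

To indicate the scales, take $\theta=\pi/6$ and the values $g=0.1\omega_0$, $\kappa=\gamma_i=4\times10^{-5}\omega_0$, $\gamma_C=0$ used in Ref. [11]. The leading-order formulas give $|\Omega|\approx1.1\times10^{-5}\omega_0$ and $P_{\rm burst}\approx0.065$ for three qubits. For four qubits they give $|\Omega|\approx8\times10^{-8}\omega_0$, far below these loss rates. These are estimates, since we have not evaluated the error constants at this $g$.

### C. Identical qubits

Let $\gamma_i=\gamma$. A first click at qubit $i$ prepares $|h_i\rangle=|0,\mathcal N\setminus\{i\}\rangle$. Put $|\chi\rangle=N^{-1/2}\sum_j|h_j\rangle$.

By permutation symmetry, $\hat H_{\rm eff}$ acts on the span of these states as a constant plus $\varpi|\chi\rangle\langle\chi|$. The two second-order paths from $|h_i\rangle$ to $|h_j\rangle$ have denominators $-(N\mp1)\omega_0$, and odd orders do not contribute. Hence

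$$
\varpi=-\frac{2N^2g^2\cos^2\theta}{(N^2-1)\,\omega_0}+O(g^4). \tag{14}
$$

On the same space, $\hat l_C^\dagger\hat l_C=(N-2)/N+|\chi\rangle\langle\chi|$. After a delay $\tau$ without clicks, the state is therefore, up to a phase,

$$
e^{-\Gamma'\tau/2}\Big[|h_i\rangle-\frac{1-z}{N}\sum_j|h_j\rangle\Big],\qquad z=e^{-i\varpi\tau-\gamma_C\tau/2},
$$

where $\Gamma'=(N-1)\gamma+(N-2)\gamma_C/N$.

The density for qubit $i$ to give the second click as well is $\gamma e^{-\Gamma'\tau}(N-1)|1-z|^2/N^2$. Its share of all local second clicks at delay $\tau$ is

$$
f(\tau)=\frac{|1-z|^2}{N\,(N-1+|z|^2)}. \tag{15}
$$

Without collective decay, $f=(4/N^2)\sin^2(\varpi\tau/2)$. With collective decay, $f$ relaxes to $1/[N(N-1)]$. For $N=2$ these are the full-contrast oscillation and the limit $1/2$ found in Ref. [11].

The jump-induced oscillation thus persists for every $N$. Its frequency remains of order $g^2$, while that of the photon–atom exchange falls as $g^{2N-1}$.

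### D. Non-identical qubits

Suppose that all the sums $\omega_T$ are distinct and $\gamma_C=0$. Then $\hat H_{\rm eff}$ is diagonal below the doublet, and each qubit clicks exactly once in a burst. The joint density of the click times is

$$
w(t_1,\dots,t_N)=|\beta(t_*)|^2\prod_{i=1}^N\gamma_ie^{-\gamma_i(t_i-t_*)},\qquad t_*=\min_it_i. \tag{16}
$$

The earliest click carries the coherent oscillation, and the others follow after independent exponential delays.

### E. Imperfect detectors

Missed clicks, independent dark counts and time binning act as classical random operations on the record. They cannot increase the distance in Eq. (10).

Missed clicks do affect how a histogram should be built, because the first registered click need not be the first jump. Suppose that the qubit channels have a common efficiency $\varepsilon$ and no dark counts. Each effective burst is then registered completely with probability $\varepsilon^N$, whatever its click times. Keeping only runs with $N$ registered qubit clicks therefore preserves the shapes in Eqs. (12), (15) and (16).

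## V. Conclusion and outlook

We have shown that one photon couples to $N$ atoms at order exactly $g^{2N-1}$ whenever parity allows it. We computed the coefficient and established its growth with $N$. We also proved that effective trajectories reproduce the full dressed click statistics at all times. Together, these results fix the loss scale below which photodetection reveals the process with finite probability.

The dynamical statements are asymptotic in $g$ at fixed $N$. Equation (9) describes the leading coefficient, and does not give the splitting for $N\to\infty$ at fixed $g$. As in Ref. [11], we assumed zero-temperature Markovian baths and no pure dephasing. Including dephasing, and controlling the remainders uniformly in $N$, are natural next steps.

## Appendix A: Derivation of the effective Hamiltonian

### 1. Counting orders

Polynomial operators have a basis of monomials

$$
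\hat a^{\dagger m}\hat a^n\prod_{i\in I}\hat\sigma^{(i)}_{\alpha_i},\qquad \alpha_i\in\{+,-,z\}.
$$

Give this monomial the *weight* $m+n+2|I|$, and let $\mathcal A_w$ be the span of the monomials of weight at most $w$. Then

$$
\mathcal A_v\mathcal A_w\subseteq\mathcal A_{v+w},\qquad[\mathcal A_v,\mathcal A_w]\subseteq\mathcal A_{v+w-2}. \tag{A1}
$$

The first inclusion holds because contracting two photon operators, or multiplying two Pauli operators on one qubit, lowers the weight. For the second, the Leibniz rule replaces one factor from each monomial by their commutator. Every such nonzero commutator lowers the weight by two.

Say that a formal series $\hat F=\sum_{k\ge0}g^k\hat F_k$ has *class $w$* if $\hat F_k\in\mathcal A_{w+k}$ for all $k$. Classes add under products, and a commutator lowers the sum by two. The series $\hat H=\hat H_0+g\hat X\hat M+g^2\xi\hat a^\dagger\hat a$ has class 2.

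We construct an anti-Hermitian series $\hat G=\sum_{k\ge1}g^k\hat G_k$ of class 2 such that

$$
\hat K=e^{-\hat G}\hat He^{\hat G}
$$

commutes with $\hat H_0$. At order $k$ we have $\hat K_k=[\hat H_0,\hat G_k]+\hat R_k$. The operator $\hat R_k$ is Hermitian, is fixed by lower orders, and lies in $\mathcal A_{k+2}$ by Eq. (A1). Each monomial $\hat O$ has a frequency $\omega$, defined by $[\hat H_0,\hat O]=\omega\hat O$. We take $\hat G_k$ to be the sum of $-\hat O/\omega$ over the terms $\hat O$ of $\hat R_k$ with $\omega\ne0$. Then $\hat K_k\in\mathcal A_{k+2}$ contains only monomials of zero frequency.

Write $\hat\sigma_+^T=\prod_{i\in T}\hat\sigma_+^{(i)}$. The only monomial connecting $|1,\emptyset\rangle$ to $|0,\mathcal N\rangle$ is $\hat a\hat\sigma_+^{\mathcal N}$. Its weight is $2N+1$, so it cannot occur before order $2N-1$. Let $B$ be its coefficient in $\hat K_{2N-1}$.

The construction respects the symmetry $(g,\hat a)\to(-g,-\hat a)$. Thus only odd orders change the photon number by one, and only even orders preserve it.

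### 2. The leading coefficient

For a series of class $w>0$, let $[\hat F]_T$ be the coefficient of $\hat\sigma_+^T$ in $\hat F_{2|T|-w}$, or zero if this index is negative. This monomial has the largest weight allowed at that order. Write $\tilde F=e^{-\hat G}\hat Fe^{\hat G}$, which has the same class as $\hat F$. We use three rules.

**(i) Products.** Terms of largest weight involve no contraction and no repeated qubit. Hence

$$
[\hat F\hat F']_T=\sum_{R\subseteq T}[\hat F]_R[\hat F']_{T\setminus R}.
$$

Multiplication by $g$ lowers the class by one and leaves these coefficients unchanged.

**(ii) Support.** If $\hat F$ is a Pauli operator of qubit $i$, then $[\tilde F]_T=0$ for $i\notin T$. Indeed, a commutator of Pauli operators is traceless, so each largest-weight term of a nested commutator with $\hat G$ retains a factor on qubit $i$.

**(iii) Commutators with $\hat K$.** For $\hat F$ of class 1 or 2,

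$$
\big[[\hat K,\hat F]\big]_T=\omega_T[\hat F]_T,
$$

with one exception. If the class is 1 and $T=\mathcal N$, one must add $B$ times the coefficient of $\hat a^\dagger$ in $\hat F_0$.

To prove (iii), note that $\hat K_0=\hat H_0$ gives the displayed term. Any other contribution comes from a largest-weight monomial of $\hat K_k$ with $k\ge1$, which has weight at least 3. All its factors except the commuted one must be of type $\hat\sigma_+$. The commuted factor must produce $1$ or $\hat\sigma_+$, so it is $\hat a$, $\hat a^\dagger$, $\hat\sigma_z$ or $\hat\sigma_+$. The only such monomial of zero frequency and weight at least 3 is $\hat a\hat\sigma_+^{\mathcal N}$. It already involves every qubit, so its partner in $\hat F$ must be $\hat a^\dagger$ alone. That partner has largest weight only at order zero in class 1. This proves the rule.

Now introduce, for each qubit,

$$
\hat\mu_i=c_i\hat\sigma_x^{(i)}+s_i\hat\sigma_z^{(i)},\qquad
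\hat\nu_i=s_i\hat\sigma_x^{(i)}-c_i\hat\sigma_z^{(i)},\qquad
\hat p_i=\hat\sigma_+^{(i)}-\hat\sigma_-^{(i)}.
$$

The exact commutators with $\hat H$ are

$$
\begin{aligned}
[\hat H,\hat a^\dagger]&=\omega_c\hat a^\dagger+g\hat M,\qquad [\hat H,\hat a]=-\omega_c\hat a-g\hat M,\\
[\hat H,\hat\mu_i]&=\omega_ic_i\hat p_i,\\
[\hat H,\hat\nu_i]&=\omega_is_i\hat p_i+2g\lambda_i\hat X\hat p_i,\\
[\hat H,\hat p_i]&=\omega_i(c_i\hat\mu_i+s_i\hat\nu_i)+2g\lambda_i\hat X\hat\nu_i .
\end{aligned} \tag{A2}
$$

Conjugate these identities by $e^{\hat G}$ and apply the rules. The terms $\xi g^2\tilde a$ and $\xi g^2\tilde a^\dagger$ have too little weight to contribute. The first line gives

$$
[\tilde X]_T=-\frac{2\bar\omega}{\bar\omega^2-\omega_T^2}[\tilde M]_T\quad(T\ne\mathcal N),\qquad B=[\tilde M]_{\mathcal N}. \tag{A3}
$$

Define $\mu_{i,T}$, $\nu_{i,T}$, $p_{i,T}$ and $M_T$ as $(-1)^{|T|-1}$ times the coefficients $[\,\cdot\,]_T$ of $\tilde\mu_i$, $\tilde\nu_i$, $\tilde p_i$ and $\tilde M$. Put $u_T=2(-1)^{|T|}[\tilde X]_T$. The values for $T=\{i\}$ are $\mu=c_i$, $\nu=s_i$ and $p=1$.

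The equation for $\hat\nu_i$ becomes the second line of Eq. (4). The other two qubit equations become

$$
\omega_T\mu_{i,T}=\omega_ic_ip_{i,T},\qquad
\omega_Tp_{i,T}=\omega_i(c_i\mu_{i,T}+s_i\nu_{i,T})+\lambda_i\sum_Ru_R\nu_{i,T\setminus R}.
$$

Eliminating $\mu_{i,T}$ and $\nu_{i,T}$ gives the first line of Eq. (4). Together with Eq. (A3), this yields Eq. (5) and $B=(-1)^{N-1}A_N$.

### 3. Positivity

All numbers generated by Eqs. (4) and (5) are nonnegative, and $u_{\{j\}}>0$. Suppose that $p_{i,T}>0$ and that $j,k\notin T$ are distinct. The second line of Eq. (4) gives $\nu_{i,T\cup\{j\}}>0$. The first then gives $p_{i,T\cup\{j,k\}}>0$.

Hence $M_T>0$ whenever $|T|$ is odd, which settles odd $N$. If $N$ is even and some $s_i>0$, the term $R=\mathcal N\setminus\{i\}$ makes $p_{i,\mathcal N}>0$. So $A_N>0$ in this case too.

### 4. From the formal series to the exact spectrum

We do not need the series to converge. Let $\hat U$ and $\hat K'$ be the Taylor polynomials of $e^{\hat G}$ and $\hat K$ through order $2N$. Let $\hat\Pi$ project on an eigenspace of $\hat H_0$ in $\mathcal K$, with energy $E$. Polynomial operators map this space into a finite-dimensional one. The formal identities therefore imply the norm estimates

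$$
\hat H\hat U\hat\Pi=\hat U\hat\Pi\hat K'+O(g^{2N+1}),\qquad
\hat\Pi\hat U^\dagger\hat U\hat\Pi=\hat\Pi+O(g^{2N+1}). \tag{A4}
$$

The perturbation satisfies $\|(\hat H-\hat H_0)\psi\|\le Cg(\|\hat H_0\psi\|+\|\psi\|)$. By regular perturbation theory [18], the level $E$ becomes a cluster of the same total multiplicity, separated from the rest of the spectrum by a gap independent of $g$. Its spectral projector $\hat P=\hat\Pi+O(g)$ is continuous in $\xi$. The clusters arising from $\mathcal K$ form the bottom of the spectrum.

For $\hat Y=(1-\hat P)\hat U\hat\Pi$, Eq. (A4) gives

$$
(\hat H-E)\hat Y=\hat Y(\hat K'-E)+O(g^{2N+1}).
$$

The gap and the estimate $(\hat K'-E)\hat\Pi=O(g)$ imply $\hat Y=O(g^{2N+1})$. Thus $\hat Z=\hat P\hat U\hat\Pi$ obeys $\hat Z^\dagger\hat Z=\hat\Pi+O(g^{2N+1})$ and $\hat H\hat Z=\hat Z\hat K'+O(g^{2N+1})$.

Define $\hat W=\hat Z(\hat Z^\dagger\hat Z)^{-1/2}$ on each eigenspace. Different clusters are orthogonal, so $\hat W=1+O(g)$ is an isometry on $\mathcal K$, and

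$$
\hat H\hat W=\hat W\hat H_{\rm eff},\qquad [\hat H_{\rm eff},\hat H_0]=0,\qquad \hat H_{\rm eff}=\hat K'+O(g^{2N+1}). \tag{A5}
$$

This proves the formula for $\Omega$.

Since $\hat K_1=0$, the diagonal of $\hat K_2$ is given by ordinary second-order perturbation theory. Apart from a common longitudinal shift, its entries for $|1,\emptyset\rangle$ and $|0,\mathcal N\rangle$ are

$$
\xi+\sum_i\lambda_i^2c_i^2\left(\frac1{\bar\omega-\omega_i}-\frac2{\bar\omega+\omega_i}\right)
\quad\text{and}\quad
-\sum_i\frac{\lambda_i^2c_i^2}{\bar\omega-\omega_i}.
$$

Their difference is $\xi-\xi_0$, which gives $d$.

The construction is real in the bare basis and commutes with qubit permutations when the qubits are identical. If all $\theta_i=0$, it also commutes with the parity $(-1)^{\hat a^\dagger\hat a}\prod_i\hat\sigma_z^{(i)}$. This forces $\Omega=0$ for even $N$. ∎

The self-energy $\zeta g^2\hat M^2/\bar\omega$ is bounded and has class 2. At largest weight, it replaces $\hat X$ by $\hat X+2\zeta g\hat M/\bar\omega$ in the qubit equations. This gives the change of $u_R$ stated in Sec. III A, whose prefactor stays positive for $\zeta\le1$. The two doublet states have the same expectation of $\hat M^2$, so $\xi_0$ is unchanged.

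## Appendix B: Analytical results for identical qubits

### 1. Scalar recursion

Set $\omega_0=1$, $c=\cos\theta$ and $s=\sin\theta$. For $|T|=n$, write

$$
\sum_{i\in T}p_{i,T}=n!\Big(\frac cN\Big)^{n-1}P_n,\qquad
\sum_{i\in T}\nu_{i,T}=n!\Big(\frac cN\Big)^{n-1}V_n,\qquad
u_T=n!\Big(\frac cN\Big)^nU_n .
$$

Then $P_1=1$ and $V_1=s$. With sums over $j+k=n$ and $j,k\ge1$, the recursion becomes

$$
(n^2-1)P_n=\sum U_k(sP_j+nV_j),\qquad nV_n=sP_n+\sum U_kP_j, \tag{B1}
$$

where

$$
U_k=\frac{4r_kP_k}{k},\qquad r_k=\frac1{1-k^2/N^2},\qquad A_N=\frac{(N-1)!\,c^N}{N^{N-1}}P_N .
$$

The first steps give

$$
\begin{aligned}
P_2&=4sr_1,\qquad P_3=r_1^2(3+5s^2)+4s^2r_1r_2,\\
45P_4&=s\left[(28r_1+20r_3)P_3+256r_1^3+(320+288s^2)r_1^2r_2\right].
\end{aligned}
$$

Inserting $N=3$ and $N=4$ yields Eq. (7).

### 2. Lower bound

Replace every $r_k$ by 1, and put $b_\pm=s\pm1$. We claim that the solution is then

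$$
P_n^0=\tfrac n2(b_+^n-b_-^n),\qquad V_n^0=\tfrac n2(b_+^n+b_-^n),\qquad U_n^0=2(b_+^n-b_-^n). \tag{B2}
$$

Let $D=y\,\partial_y$, $f_\pm=b_\pm y/(1-b_\pm y)$, $\phi=f_+-f_-$ and $\psi=f_++f_-$. The identities $Df_\pm=f_\pm+f_\pm^2$ and $2f_+f_-=s\phi-\psi$ imply

$$
D\psi=\phi^2+s\phi,\qquad D^2\phi=\phi+3s\phi^2+2\phi^3 .
$$

The generating functions of Eq. (B2) are $P=D\phi/2$, $V=(\phi^2+s\phi)/2$ and $U=2\phi$. They therefore satisfy $DV=sP+UP$ and $(D^2-1)P=sUP+D(UV)$, which is Eq. (B1).

Since $r_k\ge1$ and all terms are nonnegative, induction gives $P_n\ge P_n^0$ and $V_n\ge V_n^0$. Hence $A_N\ge L_N$.

### 3. Upper bound

Let $F_n=e^{6n^2/N^2}$. We show by induction that $P_n\le F_nP_n^0$ and $V_n\le F_nV_n^0$ for $n\le N$. The case $n=1$ is immediate.

Put $q=b_-/b_+\in[-1,0]$ and $w_j^\pm=(1-q^k)(1\pm q^j)\ge0$, where $k=n-j$. Then $U_k^0P_j^0=b_+^njw_j^-$ and $U_k^0V_j^0=b_+^njw_j^+$. Because $F_jF_k=F_ne^{-12jk/N^2}$, the induction step follows if, for both signs,

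$$
\sum_jjw_j^\pm\,r_ke^{-12jk/N^2}\le\sum_jjw_j^\pm . \tag{B3}
$$

With $x_j=j/n$ and $t=n^2/N^2\le1$, we have

$$
r_ke^{-12jk/N^2}=\frac{e^{-12tx_j(1-x_j)}}{1-t(1-x_j)^2}.
$$

This is log-convex in $t$, hence convex, and equals 1 at $t=0$. It suffices to prove Eq. (B3) at $t=1$, where it reads

$$
\sum_jw_j^\pm\frac{e^{-12x_j(1-x_j)}}{2-x_j}\le\sum_jw_j^\pm x_j . \tag{B4}
$$

*Left side.* Let $\bar w^\pm=1\mp q^n$. Since $2\bar w^\pm-w_j^\pm=(1+q^k)(1\mp q^j)\ge0$, we may replace $w_j^\pm$ by $2\bar w^\pm$. We then pair $j$ with $n-j$ and use $(2-x)^{-1}+(1+x)^{-1}\le3/2$. Finally, $2x(1-x)\ge\min(x,1-x)$. The left side is thus at most

$$
3\bar w^\pm\sum_{j\ge1}e^{-6j/n}=\frac{3\bar w^\pm}{e^{6/n}-1}.
$$

*Right side.* Inserting Eq. (B2) in Eq. (B1) gives

$$
\begin{aligned}
2\sum_jjw_j^-&=n^2(1+q^n)-ns(1-q^n),\\
2\sum_jjw_j^+&=(n^2-1+s^2)(1-q^n)-ns(1+q^n).
\end{aligned}
$$

Since $s=(1-|q|)/(1+|q|)$, we have $s(1+|q|^n)\le1-|q|^n$. The right side of Eq. (B4) is therefore at least $\frac12\bar w^\pm(n-1-1/n)$.

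It remains to check that $(e^{6/n}-1)(n-1-1/n)\ge6$. For $n=2$ this says $e^3\ge13$. For $n\ge3$, the inequality $e^{6/n}-1\ge6/n+18/n^2$ gives the lower bound $6+(12n^2-24n-18)/n^3>6$. This completes the induction, and $n=N$ gives $A_N\le e^6L_N$. ∎

### 4. Independent check for three qubits

Take $\theta=0$ and label symmetric states by (photon number, number of excited qubits). The matrix elements of $\sum_i\hat\sigma_x^{(i)}$ between successive symmetric states are $\sqrt3,2,\sqrt3$. In Brillouin–Wigner theory, at energy $E$ above the bare ground state, the three-step paths from $(1,0)$ to $(0,3)$ sum to

$$
\frac{6g^3}{E-\omega_c-2}\left(\frac1{E-1}+\frac2{E-2\omega_c-1}\right).
$$

At the shifted resonance, both $E$ and $\omega_c$ equal $3-\frac32g^2+O(g^4)$. The sum is then $-\frac9{16}g^5$ to leading order.

Five-step paths that reach $(1,2)$ at their second step cancel in pairs. The other three begin with $(1,0)\to(2,1)$ and end with $(1,2)\to(0,3)$. Their middle states and contributions are:

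| Middle states | Contribution |
|---|---|
| $(3,0),(2,1)$ | $9g^5/16$ |
| $(3,2),(2,1)$ | $9g^5/16$ |
| $(3,2),(2,3)$ | $9g^5/32$ |

The total is $27g^5/32$, in agreement with Eq. (7). The two mechanisms identified in Ref. [5] enter at the same order and with opposite signs.

## Appendix C: Comparison of the full and effective trajectories

### 1. Jump operators

We first show that, on $\mathcal K$ and uniformly in $\Lambda$,

$$
\hat S_m^+\hat W-\hat W\hat l_m=O(g),\qquad
\hat B_m\equiv\hat S_m^-\hat S_m^+\hat W-\hat W\hat l_m^\dagger\hat l_m=O(g). \tag{C1}
$$

Equation (A5) gives $\hat H(\hat W-1)=O(g)$ on $\mathcal K$. Each $\hat S_m$ is bounded relative to $\hat H$, uniformly for small $g$. Hence $\hat S_m\hat W=\hat S_m+O(g)$ on $\mathcal K$.

Choose a common eigenbasis of $\hat H_{\rm eff}$ and $\hat H_0$. By Eq. (3), $\hat S_m^+\hat W=\hat W\hat T_m$, where $\hat T_m$ keeps only the energy-lowering matrix elements of $\hat W^\dagger\hat S_m\hat W$. Applying the same deletion to the bare matrix of $\hat S_m$ gives exactly $\hat l_m$. This is because $\hat l_m$ strictly lowers $\hat H_0$, its adjoint strictly raises it, and the clusters keep their order.

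Deleting matrix elements cannot increase the Hilbert–Schmidt norm. Thus $\hat T_m=\hat l_m+O(g)$, however small the splittings within a cluster are. This is the first estimate.

For the second, let $\hat P_>$ project on the eigenstates outside $\hat W\mathcal K$ with energy at most $\Lambda$. Then

$$
\hat S_m^-\hat S_m^+\hat W=\hat W\hat T_m^\dagger\hat T_m+\hat P_>\hat S_m\hat W\hat T_m .
$$

The first term is $\hat W\hat l_m^\dagger\hat l_m+O(g)$. For each channel, $\hat S_m\hat l_m$ maps $\mathcal K$ into itself. Since $\hat P_>\hat W=0$, the second term equals $\hat P_>(1-\hat W)\hat S_m\hat l_m+O(g)=O(g)$.

This proves Eq. (C1). Both differences in it vanish exactly on $|0,\emptyset\rangle$, because $\hat W|0,\emptyset\rangle$ is the ground state.

### 2. Proof of Theorem 3

Let $\rho_t(r)$ and $\varrho_t(r)$ be the unnormalized conditional states of the full and effective models for a record $r$ up to time $t$. Their traces are the probability densities of the record. For such families, use the norm $\|\rho\|=\int\|\rho(r)\|_1\,dr$, where the integral includes sums over click numbers and channels.

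Let $\Phi_{t,t'}$ evolve a family from $t'$ to $t$ with the full model, appending new clicks to each record. This map is completely positive and preserves the total trace. It therefore does not increase the norm of a Hermitian family.

By Eq. (A5), the family $\hat W\varrho_t\hat W^\dagger$ obeys the full evolution equations up to two source terms. Between clicks, the source is

$$
\tfrac12\sum_m\gamma_m\left(\hat B_m\varrho_t(r)\hat W^\dagger+{\rm H.c.}\right).
$$

For the record $r$ extended by a click in channel $m$ at time $t$, the source is

$$
\gamma_m\left(\hat W\hat l_m\varrho_t(r)\hat l_m^\dagger\hat W^\dagger-\hat S_m^+\hat W\varrho_t(r)\hat W^\dagger\hat S_m^-\right).
$$

The Hamiltonian contributes no source, because $\hat H\hat W=\hat W\hat H_{\rm eff}$ is exact.

Each $\varrho_t(r)$ has a definite value of $\hat Q$, and both sources vanish when that value is zero. By Eq. (C1), the total source $\mathcal J_t$ therefore satisfies

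$$
\|\mathcal J_t\|\le C'g(\kappa+\Gamma)P_{\rm exc}(t),
$$

where $P_{\rm exc}(t)$ is the effective probability of not yet being in the ground state. Duhamel's formula gives

$$
\hat W\varrho_t\hat W^\dagger-\rho_t=\Phi_{t,0}\left(\hat W\varrho_0\hat W^\dagger-\rho_0\right)+\int_0^t\Phi_{t,t'}\mathcal J_{t'}\,dt' .
$$

The first term has norm $O(g)$ for either initial state. In every excited effective state, the total jump rate is at least $\gamma_{\min}$, and at most $N$ jumps occur. The mean time to reach the ground state thus obeys

$$
\int_0^\infty P_{\rm exc}(t)\,dt\le N/\gamma_{\min}.
$$

Taking traces and integrating over $\mathcal E$ gives Eq. (10) for every finite $t$, with a constant independent of $t$. Finite-time events generate all events of the infinite record, so the bound extends to them. ∎

### 3. Burst probability

Let $I_\alpha=\int_0^\infty|\alpha|^2dt$ and $I_\beta=\int_0^\infty|\beta|^2dt$. Equation (11) implies

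$$
\begin{aligned}
\partial_t|\beta|^2&=-\Gamma|\beta|^2-2\Omega\,{\rm Im}(\alpha^*\beta),\\
\partial_t(\alpha^*\beta)&=\left(id-\tfrac{\kappa+\Gamma}2\right)\alpha^*\beta+i\Omega\left(|\beta|^2-|\alpha|^2\right).
\end{aligned}
$$

Integrating both from $0$ to $\infty$ gives

$$
\Gamma I_\beta=\frac{4\Omega^2(\kappa+\Gamma)}{(\kappa+\Gamma)^2+4d^2}\,(I_\alpha-I_\beta).
$$

Combining this with $\kappa I_\alpha+\Gamma I_\beta=1$ and $P_{\rm burst}=\Gamma I_\beta$ yields Eq. (13).
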